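\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Rea}{{\mathbb R}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\tr}{tr}

\title{Short proofs of the Kim--Lew extensions of the Colorful Helly Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim and Lew extended the matroidal Colorful Helly Theorems of Kalai and Meshulam, both for $d$-collapsible and for $d$-Leray complexes. We give short, self-contained proofs of their two theorems. The $d$-collapsible theorem reduces to exchanging one element of an extremal set. The $d$-Leray theorem follows from the same exchange and the Hopf trace argument, without the Kalai--Meshulam theorem or the tools behind it.

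We also observe that the two theorems need different hypotheses: the six-vertex projective plane disproves a strengthening conjectured by Kim and Lew.
\end{abstract}

\section{Introduction}

A family of sets is \emph{intersecting} if its members have a common point. When a family is divided into \emph{color classes}, one can ask what the intersections across classes force within a single class. The basic answer is due to Lov\'asz.

\begin{theorem}[Colorful Helly Theorem, see \cite{barany}]\label{thm:cht}
Suppose that a finite family of convex sets in $\Rea^d$ is divided into $d+1$ color classes, and that every choice of one set from each class is intersecting. Then some color class is intersecting.
\end{theorem}

This is a statement about the \emph{nerve} of the family, the simplicial complex formed by its intersecting subfamilies. Wegner \cite{wegner} isolated two properties of such nerves. A face $\sigma$ of a complex $X$ is \emph{free} if exactly one maximal face contains it. If moreover $|\sigma|\leq d$, deleting all faces that contain $\sigma$ is an \emph{elementary $d$-collapse}. The complex $X$ is \emph{$d$-collapsible} if some sequence of these operations deletes all its faces, including the empty one. It is \emph{$d$-Leray} if $\tilde H_j(Y)=0$ for every induced subcomplex $Y$ and every $j\geq d$. Wegner proved that nerves of convex sets in $\Rea^d$ have the first property, and that the first property implies the second.

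Kalai and Meshulam replaced the nerve by a complex of either kind, and the coloring by a matroid.

\begin{theorem}[{\cite[Theorems 1.6 and 2.1]{km}}]\label{thm:km}
Let $X$ be a $d$-Leray complex on $V$ that contains every independent set of a matroid on $V$ with rank function $\rho$. Then $\rho(V\setminus\tau)\leq d$ for some $\tau\in X$. If $X$ is $d$-collapsible, one can also require $\rho(\tau)=\rho(V)$.
\end{theorem}

Kim and Lew \cite{kl} unified Theorem \ref{thm:km} with the ``very colorful'' theorem of Arocha, B\'ar\'any, Bracho, Fabila and Montejano \cite{arocha} and the ``semi-intersecting'' theorem of Montejano and Karasev \cite{mk}. To state their two main results, we fix for the whole paper a matroid $M$ on a finite set $V$, with rank function $\rho$ and rank $r$, and integers $d,m,k$ with
\begin{equation}\label{eq:param}
d\geq 1,\qquad 1\leq m\leq k\leq\min\{d+m,r\},\qquad |V|\geq d+m.
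\end{equation}
We call a set $U\subset V$ \emph{admissible} if $|U|=d+m$ and $\rho(U)\geq k$.

\begin{theorem}[{Kim--Lew \cite[Theorem 1.6]{kl}}]\label{thm:coll}
Let $X$ be a $d$-collapsible complex on $V$. Suppose that, whenever $\{u_1,\ldots,u_d,v_1,\ldots,v_m\}$ is admissible, at least one of the sets $\{u_1,\ldots,u_d,v_i\}$ is a face of $X$. Then $X$ has a face $\tau$ with
\[
\rho(\tau)\geq r+1-m\qquad\text{and}\qquad\rho(V\setminus\tau)\leq k-1.
\]
\end{theorem}

\begin{theorem}[{Kim--Lew \cite[Theorem 1.7]{kl}}]\label{thm:leray}
Let $X$ be a $d$-Leray complex on $V$. Suppose that, whenever $U$ is admissible and $A\subset U$ satisfies $|A|=d+1$ and $A\notin X$, some $v\in U\setminus A$ satisfies $\sigma\cup\{v\}\in X$ for all $\sigma\subsetneq A$. Then $X$ has a face $\tau$ with $\rho(V\setminus\tau)\leq k-1$.
\end{theorem}

\begin{remark}
The statements in \cite{kl} also assume $r\geq d+1$, which we will not need. The geometric results of \cite{kl}, including the extension of Tverberg's theorem, are deduced there from Theorem \ref{thm:coll}.
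\end{remark}

Our purpose is to give simpler proofs of both theorems.

For Theorem \ref{thm:coll}, Kim and Lew put the collapsing sequence in a normal form due to Tancer, introduce ``tolerance complexes'' of matroids, and analyze two auxiliary families of sets. We keep one idea from their proof, which goes back to \cite{km}: stop at the first collapse that deletes a relevant face. The rest is replaced by a single exchange (Lemma \ref{lem:exchange}), which gives both rank inequalities at once and applies to any collapsing sequence.

For Theorem \ref{thm:leray}, Kim and Lew use induction on $m$. Their base case quotes the homological criterion behind Theorem \ref{thm:km} (see \cite[Lemma 5.2]{kl}), whose proof in \cite{km} rests on the homological nerve theorem. They also quote the characterization of $d$-Leray complexes by links. In our proof the same exchange lemma replaces the induction on $m$, and neither quoted result is needed. Instead, a counterexample would give a null-homotopic chain map from $X$ to itself that moves every non-empty face off itself, and taking traces shows that there is no such map (Lemma \ref{lem:trace}).

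Among later works, Rao \cite{rao} reproves the consequence of Theorem \ref{thm:coll} for colored convex sets by a geometric argument. He also refines Theorem \ref{thm:leray} for some parameters, quoting the same criterion. Blagojevi\'c observed that the Kalai--Meshulam method extends beyond matroids (see \cite[Section 1.2]{bkz}). This was developed by Blagojevi\'c, Karasev and Zsigri \cite[Theorem 3.2]{bkz}, and applied to $d$-Leray complexes by Sober\'on \cite[Theorem 14]{soberon}. Lemma \ref{lem:trace} is a statement of that kind, and only its direct proof is our contribution.

Section \ref{sec:prelims} fixes notation, and Section \ref{sec:adm} contains two lemmas on admissible sets. Theorems \ref{thm:coll} and \ref{thm:leray} are proved in Sections \ref{sec:coll} and \ref{sec:leray}; the first of these proofs needs only Lemma \ref{lem:exchange}. Section \ref{sec:conclusion} explains why the two hypotheses differ.

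\section{Preliminaries}\label{sec:prelims}

We abbreviate $S\cup\{v\}$ to $S+v$ and $S\setminus\{v\}$ to $S-v$. The symbol $\subset$ allows equality.

\subsection{Simplicial complexes}

A \emph{complex} $X$ on $V$ is a family of subsets of $V$, its \emph{faces}, that is closed under taking subsets. The \emph{induced subcomplex} $X[W]$ consists of the faces contained in $W$, and the \emph{$d$-skeleton} consists of the faces with at most $d+1$ elements. The \emph{link} of a vertex $v$ is $\lk(X,v)=\{\sigma\subset V-v:\,\sigma+v\in X\}$.

Coefficients are taken in $\mathbb Z$ or in a field, fixed throughout. We write $C(X)$ for the augmented chain complex, in which the empty face generates degree $-1$, and $\tilde H_j(X)$ for its homology. In particular, $\tilde H_{-1}(\{\emptyset\})\neq0$.

\subsection{Matroids}

We identify a matroid with the complex of its independent sets; see \cite{oxley} for background. Adding an element to a set raises its rank by $0$ or $1$. A set $S$ \emph{spans} $T$ if $\rho(S+v)=\rho(S)$ for all $v\in T$. In that case $\rho(T)\leq\rho(S)$, and every superset of $S$ spans $T$. A non-empty family of sets is the family of bases of a matroid exactly when it satisfies \emph{basis exchange}: for any members $U,U'$ and any $u\in U\setminus U'$, there is $v\in U'\setminus U$ such that $U-u+v$ is a member.

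The next fact is classical (see \cite{bjorner}). We recall its proof.

\begin{lemma}\label{lem:matroid}
A matroid $N$ of rank $s$ satisfies $\tilde H_j(N)=0$ for all $j\leq s-2$.
\end{lemma}
\begin{proof}
Use induction on the size of the ground set $E$. If $N$ has only one basis, it is a simplex and the claim is clear. Otherwise, take an element $v$ that lies in some bases but not in all. Then $N[E-v]$ and $\lk(N,v)$ are matroids on $E-v$ of ranks $s$ and $s-1$. So for $j\leq s-2$ the outer terms vanish in the Mayer--Vietoris sequence
\[
\tilde H_j(N[E-v])\to\tilde H_j(N)\to\tilde H_{j-1}(\lk(N,v)).\qedhere
\]
\end{proof}

\section{Admissible sets of matroids}\label{sec:adm}

Admissible sets exist: by \eqref{eq:param}, we can take an independent set of size $k$ and enlarge it to size $d+m$. The following lemma is used for both theorems. It does not require $\sigma\subset\tau$.

\begin{lemma}\label{lem:exchange}
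Let $\sigma,\tau\subset V$ satisfy $|\sigma\cap\tau|\leq d$. Suppose that $\sigma$ lies in some admissible set, and that $|U\cap\tau|\geq d+1$ for every admissible $U\supset\sigma$. Then $\rho(\tau)\geq r+1-m$ and $\rho(V\setminus\tau)\leq k-1$.
\end{lemma}
\begin{proof}
Choose an admissible $U\supset\sigma$ with $|U\cap\tau|$ as small as possible. By assumption, $|U\setminus\tau|\leq m-1$. If $\tau\cup U=V$, then $|V\setminus\tau|\leq m-1\leq k-1$, and both inequalities follow.

Otherwise, pick $u\in(U\cap\tau)\setminus\sigma$, which is possible as $|U\cap\tau|>|\sigma\cap\tau|$. For each $v\in V\setminus(\tau\cup U)$, the set $U-u+v$ contains $\sigma$ and has fewer elements in $\tau$ than $U$ has, so it is not admissible. Hence
\[
k-1\leq\rho(U-u)\leq\rho(U-u+v)\leq k-1.
\]
Thus $U-u$ has rank $k-1$ and spans all these elements $v$. It also contains $U\setminus\tau$, so it spans $V\setminus\tau$. This gives $\rho(V\setminus\tau)\leq k-1$, and also $r=\rho(\tau\cup U)\leq\rho(\tau)+m-1$.
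\end{proof}

The second lemma is needed only for Theorem \ref{thm:leray}. Let $N$ be the complex of all subsets of admissible sets. (It is a truncation of the tolerance complex $M^{d+m-k}$ of \cite[Section 3]{kl}.)

\begin{lemma}\label{lem:acyclic}
If $W\subset V$ and $\rho(W)\geq k$, then $\tilde H_j(N[W])=0$ for all $j\leq d-1$.
\end{lemma}
\begin{proof}
The admissible sets satisfy basis exchange. Indeed, let $U,U'$ be admissible and let $u\in U\setminus U'$. If $\rho(U-u)\geq k$, any $v\in U'\setminus U$ will do. If not, then $\rho(U-u)=k-1<\rho(U')$, and we take an element $v\in U'$ that $U-u$ does not span. So $N$ is a matroid.

If $|W|\geq d+m$, then $W$ contains an admissible set. Hence $N[W]$ is a matroid of rank $d+m\geq d+1$, and Lemma \ref{lem:matroid} applies. If $|W|<d+m$, then $W$ lies in an admissible set, and $N[W]$ is the full simplex on the non-empty set $W$.
\end{proof}

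\section{Proof of Theorem \ref{thm:coll}}\label{sec:coll}

\begin{proof}[Proof of Theorem \ref{thm:coll}]
Fix a sequence of elementary $d$-collapses that deletes all of $X$. Consider the first step that deletes a subset of an admissible set; there is one, because the empty face is eventually deleted. Let $\sigma$ be the free face of this step, and let $\tau$ be the unique maximal face containing $\sigma$ just before the step. Then $|\sigma|\leq d$, and $\sigma$ lies in an admissible set.

Let $U\supset\sigma$ be admissible, and label its elements so that $\sigma\subset\{u_1,\ldots,u_d\}$. The hypothesis gives a face $\eta\in X$ of size $d+1$ with $\sigma\subset\eta\subset U$. No earlier step deleted $\eta$, so $\eta\subset\tau$. Therefore $|U\cap\tau|\geq d+1$, and Lemma \ref{lem:exchange} shows that $\tau$ is the required face.
\end{proof}

\section{Proof of Theorem \ref{thm:leray}}\label{sec:leray}

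We use two lemmas on $d$-Leray complexes. The proof of the first combines two classical devices: the construction of a chain map from acyclic carriers, and Hopf's trace argument for the Lefschetz fixed point theorem (see \cite{munkres} for both).

\begin{lemma}\label{lem:trace}
Let $X$ be a $d$-Leray complex on $V$, and let $K\subset X$ be a subcomplex with $\emptyset\in K$. Then $\tilde H_j(K[V\setminus\tau])\neq0$ for some $\tau\in X$ and some $j\leq d-1$.
\end{lemma}
\begin{proof}
Suppose that all these groups vanish. Let $P$ be the complex whose $p$-simplices are the flags $s=(\tau_0\subsetneq\cdots\subsetneq\tau_p)$ of faces of $X$, where $\tau_0=\emptyset$ is allowed. It is a cone over the barycentric subdivision of $X$.

We construct a chain map $\varphi:C(P)\to C(X)$, equal to the identity in degree $-1$, such that
\[
\varphi(\tau_0\subsetneq\cdots\subsetneq\tau_p)\ \text{ is a chain of }\
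\begin{cases}
K[V\setminus\tau_0]&\text{if }p\leq d,\\
X[V\setminus\tau_0]&\text{if }p>d.
\end{cases}
\]
Let $s$ be a $p$-simplex with $p\geq0$, and assume that $\varphi$ is defined in lower degrees. Omitting a member of a flag can only enlarge its smallest member, so $\varphi(\partial s)$ is a $(p-1)$-cycle of the complex prescribed for $s$. It is the boundary of a chain of that complex: by our supposition if $p\leq d$, and because $X$ is $d$-Leray if $p>d$. Let $\varphi(s)$ be such a chain.

Put $\psi=\varphi\circ\sd$, where $\sd:C(X)\to C(P)$ is the barycentric subdivision chain map. For a non-empty face $\tau$, the chain $\sd(\tau)$ is a signed sum of flags of the form $(\{v\}\subsetneq\cdots\subsetneq\tau)$ with $v\in\tau$. The image of such a flag under $\varphi$ avoids $v$, so $\tau$ has coefficient $0$ in $\psi(\tau)$. In degree $-1$ the map $\psi$ is the identity. Therefore
\begin{equation}\label{eq:trace}
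\sum_{p\geq-1}(-1)^p\tr\psi_p=-1.
\end{equation}
On the other hand, $\psi$ factors through the chain complex of the cone $P$, so it is null-homotopic. That is, $\psi_p=\partial_{p+1}h_p+h_{p-1}\partial_p$ for some maps $h_p:C_p(X)\to C_{p+1}(X)$. Since $\tr(\partial_{p+1}h_p)=\tr(h_p\partial_{p+1})$, the sum in \eqref{eq:trace} telescopes to $0$, a contradiction.
\end{proof}

The second lemma is \cite[Lemma 5.4]{kl}. We give a shorter proof, which needs neither links nor exact sequences.

\begin{lemma}\label{lem:sphere}
Let $X$ be a $d$-Leray complex on $V$, and let $A\subset V$ satisfy $|A|=d+1$ and $A\notin X$. Let $B\subset V\setminus A$ be a non-empty set such that $A-a+b\in X$ for all $a\in A$ and $b\in B$. Then $(A-a)\cup B\in X$ for all $a\in A$.
\end{lemma}
\begin{proof}
Use induction on $|B|$, the case $|B|=1$ being the assumption. If $|B|\geq2$, then by induction $X$ contains all the sets $(A-a)\cup(B-b)$ with $a\in A$ and $b\in B$. These are the facets of the join of the boundaries of $A$ and $B$, a sphere of dimension $d+|B|-2\geq d$. Its fundamental cycle is a boundary in $X[A\cup B]$, so each facet $(A-a)\cup(B-b)$ extends to a larger face of $X[A\cup B]$. We cannot add $a$, because $A\notin X$. So we can add $b$.
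\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:leray}]
Suppose first that every $(d+1)$-element subset of an admissible set is a face of $X$. Then $X$ contains the $d$-skeleton $K$ of $N$. Lemma \ref{lem:trace} gives $\tau\in X$ and $j\leq d-1$ with
\[
\tilde H_j(N[V\setminus\tau])=\tilde H_j(K[V\setminus\tau])\neq0.
\]
By Lemma \ref{lem:acyclic}, $\rho(V\setminus\tau)\leq k-1$.

Now suppose that some $(d+1)$-element subset $A$ of an admissible set is not a face of $X$. Let
\[
B=\{b\in V\setminus A:\ A-a+b\in X\text{ for all }a\in A\}.
\]
By hypothesis, every admissible $U\supset A$ meets $B$; in particular $B\neq\emptyset$. Fix $a\in A$. By Lemma \ref{lem:sphere}, the set $\tau=(A-a)\cup B$ is a face of $X$. We have $|A\cap\tau|=d$, and $|U\cap\tau|\geq d+1$ for every admissible $U\supset A$. So Lemma \ref{lem:exchange}, with $\sigma=A$, gives $\rho(V\setminus\tau)\leq k-1$.
\end{proof}

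\section{Concluding remarks}\label{sec:conclusion}

One might hope to shorten matters further by giving the two theorems the same hypothesis. Indeed, Conjecture 7.1 in the arXiv version of \cite{kl} asserts that a $d$-Leray complex satisfying the condition on admissible sets in Theorem \ref{thm:coll} has a face $\tau$ with $\rho(V\setminus\tau)\leq k-1$. With integer or rational coefficients, this is false.

Let $X$ be the six-vertex real projective plane, with triangles
\[
123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 346,\ 245,\ 356,\ 246.
\]
It has no non-zero $2$-cycle over $\mathbb Z$ or $\mathbb Q$, so it is $2$-Leray. Take $d=2$ and $m=k=3$, and let $M$ be the matroid on the six vertices in which every set is independent. Each pair $\{u_1,u_2\}$ forms a triangle with exactly two of the other four vertices, and hence with at least one of any three of them. So the condition of Theorem \ref{thm:coll} holds. However, every face $\tau$ has $\rho(V\setminus\tau)\geq3=k$.

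\end{document}
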